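\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}
\usepackage{cite}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\far}{{\rm far}}
\newcommand{\cB}{{\mathcal B}}

\title{Far-field Layers of Viscous and Heat-conductive Gas:\\
A Short Proof by a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider radially symmetric steady flows of a viscous and heat-conductive
ideal gas which enters the exterior of a ball through its boundary. Matsumura
and Suzuki proved that, for small heat conductivity $\kappa$, such a flow is
uniformly close to the sum of the flow with $\kappa=0$ and an explicit
{\it far-field layer}. We give a short and self-contained proof of their theorem.
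It rests on one maximum principle for a linear system of two ordinary
differential equations, whose constant depends only on the adiabatic exponent
$\gamma$. This principle yields the existence and uniqueness of both flows as
well as the error estimate. The proof also removes the assumption $\gamma<2$ and
the smallness assumption on $\kappa$, and for fixed boundary data it improves
the error bound from $O(\kappa^{1/3})$ to $O(\kappa)$.
\end{abstract}

\begin{description}
\item[{\it Keywords:}]
compressible Navier--Stokes equations, inflow problem, far-field layer,
vanishing heat conductivity, maximum principle
\item[{\it 2020 Mathematics Subject Classification:}]
35Q30, 76N06, 76M45.
\end{description}

\section{Introduction}\label{S1}

This paper concerns steady radial flows of a polytropic ideal gas in the domain
$\{x\in\mathbb R^n\,;\,|x|>1\}$, $n\ge3$, and their behavior as the heat
conductivity tends to zero. Let $\rho(r)>0$, $u(r)$, and $\theta(r)>0$ be the
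density, the radial velocity, and the temperature at $r=|x|$. For such flows the
compressible Navier--Stokes equations read
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&(r^{n-1}\rho u)_r=0,\\
&r^{1-n}(r^{n-1}\rho u^2)_r+p_r=\mu d_r,\\
&\Big\{r^{n-1}\rho u\Big(c_V\theta+\frac{u^2}{2}\Big)+r^{n-1}pu\Big\}_r
=\kappa(r^{n-1}\theta_r)_r+r^{n-1}(\mu u d_r+\Psi),
\end{aligned}
\right.
\end{equation}
where the pressure, the divergence of the velocity, and the dissipation are
\[
p=R\rho\theta,\qquad d=r^{1-n}(r^{n-1}u)_r,\qquad
\Psi=2\nu u_r^2+2\nu(n-1)\frac{u^2}{r^2}+\lambda d^2 .
\]
The constants $R$ and $c_V$ are positive, and $\gamma:=1+R/c_V$ is the adiabatic
exponent. The viscosity coefficients satisfy $\nu>0$ and $2\nu+n\lambda\ge0$, so
that $\mu:=2\nu+\lambda>0$. We allow any heat conductivity $\kappa\ge0$.

Given positive constants $\rho_\pm$, $\theta_\pm$, and $u_-$, we put
$p_+:=R\rho_+\theta_+$ and require
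\begin{equation}\label{BC}
(\rho,u,\theta)(1)=(\rho_-,u_-,\theta_-),\qquad
\lim_{r\to\infty}(u,p)=(0,p_+),\qquad
\lim_{r\to\infty}\theta=\theta_+\ \text{ if }\kappa>0 .
\end{equation}
For $\kappa>0$, this is the inflow problem with the far-field state
$(\rho_+,0,\theta_+)$. For $\kappa=0$, we call it the {\it limiting problem}. Its
solution has the prescribed pressure at infinity, but in general not the
prescribed temperature. When $\kappa$ is small and positive, the temperature
makes up this difference at distances of order $\kappa^{-1/(n-2)}$. This
transition is the far-field layer.

Let us recall the earlier work. Hashimoto and Matsumura constructed radial
stationary solutions of the inflow and outflow problems, first for a barotropic
gas \cite{HM1} and then for \eqref{NS} with fixed $\kappa>0$ \cite{HM3}. The
inviscid limit, where the inflow problem has a layer at $r=1$, is treated in
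\cite{HM2} for a barotropic gas and in \cite{H} for \eqref{NS}. The far-field
layer was found by Matsumura and Suzuki \cite{MS}. They computed its profile and
proved a uniform error bound of order $\kappa^{1/3}$, assuming that $\gamma<2$
and that $\kappa$ is small compared with the cube of the mass flux. To our
knowledge, theirs is the only previous proof. It represents the solution by two
exponential kernels, develops weighted, asymptotic, and mixed estimates for these
kernels, and uses separate iterations for $\kappa>0$ and $\kappa=0$.

Our purpose is to give a simpler proof, based on two observations. First, if the
integrated momentum equation is multiplied by the specific volume, then all the
nonlinear source terms are of the order of the mass flux and decay like $r^{-n}$.
Their interaction with the layer can then be estimated directly, with no
cancellation to be found. Second, the remaining linear system is cooperative: the
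derivative of each unknown is an increasing function of the other unknown.
Checking the sign of a derivative at four points gives a bound which depends
neither on the viscosity nor on the heat conductivity (Lemma \ref{MP}). This
bound replaces the kernel estimates, and a single contraction covers all
$\kappa\ge0$.

Several ingredients are taken from earlier papers. The integrated form of the
equations comes from \cite{HM1,HM3,MS}. The profile of the layer, the choice of
the integration constant by linear shooting, and the statement of
Lemma \ref{decay} are due to \cite{MS}, where Lemma 4.1 also determines the sign
of one particular solution of the linear system. Comparison arguments for
cooperative systems go back to M\"uller \cite{Mu} and Kamke \cite{K}, and sign
arguments for the integrated equations of a heat-conductive gas were used by
Gilbarg \cite{G} for shock layers. No result of these papers is assumed below.

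We end this section with the notation. All functions are defined on $[1,\infty)$.
We write $\|\cdot\|$ for the supremum norm and $\cB^0$ for the space of bounded
continuous functions. The letter $C$ stands for positive constants which depend
only on $n$, $\nu$, $\mu$, $R$, $c_V$, $\rho_+$, and $\theta_+$.

\section{Main Results}\label{S2}

Let $v:=1/\rho$ and $v_\pm:=1/\rho_\pm$. The mass flux and the size of the data are
\[
\ve:=\rho_-u_->0,\qquad \delta:=\ve+|v_--v_+|+|\theta_--\theta_+| .
\]
The three statements below hold for every $n\ge3$, $\gamma>1$, $\rho_+>0$, and
$\theta_+>0$, with a constant $\delta_0\in(0,1]$ which depends on the same
parameters as $C$. In particular, $\delta_0$ and $C$ are independent of $\ve$,
$\delta$, and $\kappa$. Uniqueness is meant among all solutions with
$\rho,\theta>0$ and the stated regularity.

\begin{thm}\label{thm1}
Let $\delta\le\delta_0$ and $\kappa>0$. Then \eqref{NS}--\eqref{BC} has exactly
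one solution $(\rho,u,\theta)\in C^1\times C^2\times C^2$, and
\begin{equation}\label{bound}
\|v-v_+\|+\|r^{n-1}u\|+\|\theta-\theta_+\|\le C\delta .
\end{equation}
\end{thm}

\begin{pro}\label{pro2}
Let $\delta\le\delta_0$. Then the limiting problem has exactly one solution
$(\rho^0,u^0,\theta^0)\in C^1\times C^2\times C^1$. It satisfies \eqref{bound},
and $(\rho^0,\theta^0)$ converges as $r\to\infty$ to a pair of positive constants
$(\rho^0_\infty,\theta^0_\infty)$ with $R\rho^0_\infty\theta^0_\infty=p_+$.
\end{pro}

Following \cite{MS}, we put
\begin{equation}\label{E}
E(r):=\frac{e^{-\Lambda r^{2-n}}-e^{-\Lambda}}{1-e^{-\Lambda}},\qquad
\Lambda:=\frac{\ve(c_V+R)}{\kappa(n-2)},
\end{equation}
and define the far-field layer by
\[
\theta^\far:=-(\theta^0_\infty-\theta_+)E,\qquad
v^\far:=\frac{v_+}{\theta_+}\theta^\far,\qquad
u^\far:=\ve r^{1-n}v^\far .
\]
With $v^0:=1/\rho^0$, the main theorem is the following.

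\begin{thm}\label{thm3}
Let $\delta\le\delta_0$ and $\kappa>0$. Then
\begin{equation}\label{main}
\|v-v^0-v^\far\|+\|\theta-\theta^0-\theta^\far\|
+\frac1\ve\|r^{n-1}(u-u^0-u^\far)\|\le C\delta\frac{\kappa}{\ve^2}.
\end{equation}
In particular, the left-hand side is at most $C\delta\kappa^{1/3}$ if
$\kappa\le\ve^3$.
\end{thm}

\begin{rem}\rm
Theorem 2.3 of \cite{MS} is the bound $C\delta\kappa^{1/3}$ under the assumptions
$\gamma<2$ and $\delta+\kappa/\ve^3\le\delta_0$. It is therefore contained in
Theorem \ref{thm3}. Likewise, Theorem \ref{thm1} and Proposition \ref{pro2}
contain the statements with the same numbers in \cite{MS}.
\end{rem}

Section \ref{S3} contains the reformulation and the maximum principle. We solve
the problem for all $\kappa\ge0$ in Section \ref{S4} and estimate the derivatives
of the limiting solution in Section \ref{S5}. Section \ref{S6} lists the
properties of the layer, and Section \ref{S7} proves Theorem \ref{thm3}.
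Throughout, we assume $\delta\le\delta_0$ and decrease $\delta_0$ finitely many
times.

\section{Reformulation and Preliminary}\label{S3}

\subsection{Reformulation}

Let $(\rho,u,\theta)$ solve \eqref{NS}--\eqref{BC} with $\kappa\ge0$. The first
equation gives $u=\ve r^{1-n}v$, and hence $d=\ve r^{1-n}v_r$. Set
\[
I:=(n-1)\int_r^\infty s^{1-2n}v(s)\,ds,\qquad J:=\ve^2(r^{2-2n}v-I).
\]
Since $u$ is bounded, the integral converges and $J\to0$ as $r\to\infty$.
Moreover $J_r=\ve r^{1-n}u_r$, so the second equation says that $\mu d-p-J$ is
constant. Thus $d$ has a limit $d_\infty$. By l'H\^opital's rule
$u/r\to d_\infty/n$, which forces $d_\infty=0$. Therefore $\mu d=p-p_++J$, that is,
\begin{equation}\label{mom}
\ve\mu r^{1-n}v_r=\frac{R\theta}{v}-p_++J .
\end{equation}
Next, the definition of $\Psi$ gives
\[
r^{n-1}(\mu ud_r+\Psi)=\{\mu r^{n-1}ud-2\nu(n-1)r^{n-2}u^2\}_r .
\]
We integrate the third equation, divide by $\ve$, and use
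$v(p-\mu d)=p_+v-u^2+\ve^2vI$. For some constant $e_*$, this yields
\begin{gather}
\frac\kappa\ve r^{n-1}\theta_r=c_V\theta+p_+v+H-e_*,\label{ene}\\
H:=\ve v^2\Big(2\nu(n-1)r^{-n}-\frac\ve2r^{2-2n}\Big)+\ve^2vI .\notag
\end{gather}
Conversely, differentiating \eqref{mom} and \eqref{ene} gives back \eqref{NS}.
We take $\delta_0\le4\nu(n-1)$, so that $H\ge0$.

Let us introduce
\[
\eta:=\frac{v}{v_+}-1,\qquad \chi:=\frac{\theta}{\theta_+}-1,\qquad
\sigma:=\gamma-1>0,
\]
and denote the boundary values by $\eta_-$ and $\chi_-$. They are bounded by
$C\delta$. We multiply \eqref{mom} by $v/(R\theta_+)$ and divide \eqref{ene} by
$c_V\theta_+$. Since $p_+v_+=R\theta_+$, we arrive at
\begin{equation}\label{P}
\left\{
\begin{aligned}
&a(1+\eta)\eta_r=\chi-\eta+f[\eta],\\
&b\chi_r=\chi+\sigma\eta+g[\eta]-\beta,\\
&\eta(1)=\eta_-,\qquad\chi(1)=\chi_-,\qquad
\lim_{r\to\infty}\chi=0\ \text{ if }\kappa>0 .
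\end{aligned}
\right.
\end{equation}
Here the constant $\beta:=e_*/(c_V\theta_+)-\gamma$ is one of the unknowns, and
\[
a:=\frac{\ve\mu v_+}{p_+}r^{1-n},\qquad
b:=\frac{\kappa}{\ve c_V}r^{n-1},\qquad
f[\eta]:=\frac{vJ}{R\theta_+},\qquad
g[\eta]:=\frac{H}{c_V\theta_+},
\]
where $v=v_+(1+\eta)$.

Both $f$ and $g$ are linear combinations of $r^{-n}v^2$, $r^{2-2n}v^2$, and $vI$,
with constant coefficients bounded by $C\ve$. We also have
\[
|I|\le r^{2-2n}\|v\|,\qquad \|I\|\le\|r^{2-n}v\|,\qquad I_r=-(n-1)r^{1-2n}v,
\]
and $I$ is linear in $v$. Hence, for $\eta,\zeta\in\cB^0$ with
$\|\eta\|,\|\zeta\|\le1/2$,
\begin{align}
|f[\eta]|+|g[\eta]|&\le C\ve r^{-n},\label{N1}\\
\|f[\eta]-f[\zeta]\|+\|g[\eta]-g[\zeta]\|
&\le C\ve\|r^{2-n}(\eta-\zeta)\|,\label{N2}\\
|f[\eta]_r|+|g[\eta]_r|&\le C\ve(|\eta_r|+r^{-n-1})
\quad\text{if }\eta\in C^1.\label{N3}
\end{align}

\subsection{Preliminary}

Let $A>0$ and $h$ be continuous, and let $Ay_r=h-y$. For $s\le r$ we have
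\[
y(r)=W(s)y(s)+\int_s^rW'(t)h(t)\,dt,\qquad
W(t):=\exp\Big(-\int_t^r\frac{d\tau}{A(\tau)}\Big).
\]
The weights are positive and their total is $W(r)=1$. This has two consequences.
\begin{itemize}
\item[(A1)] $y(r)$ lies between the least and the greatest of the numbers $y(s)$
and $h(t)$, $s\le t\le r$.
\item[(A2)] If $A$ is bounded and $h$ has a finite limit at infinity, then $y$ has
the same limit. Indeed, $W(s)\to0$ as $r\to\infty$ for each fixed $s$.
\end{itemize}

The next lemma is the key to the whole paper.

\begin{lem}[Maximum principle]\label{MP}
Let $\kappa\ge0$, let $A$ be positive and continuous, and let $F,G\in\cB^0$ and
$y_-,z_-\in\mathbb R$. Then the problem
\begin{equation}\label{L}
\left\{
\begin{aligned}
&Ay_r=z-y+F,\\
&bz_r=z+\sigma y+G-\beta,\\
&y(1)=y_-,\qquad z(1)=z_-,\qquad \lim_{r\to\infty}z=0\ \text{ if }\kappa>0
\end{aligned}
\right.
\end{equation}
has exactly one solution $(y,z,\beta)\in C^1\times C^1\times\mathbb R$
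{\rm(}with $z\in C^0$ if $\kappa=0${\rm)}, and
\begin{equation}\label{Lest}
\|y\|+\|z\|\le12\gamma\max\{|y_-|,|z_-|,\|F\|,\|G\|\}.
\end{equation}
\end{lem}

\begin{proof}
Let $M$ be any number larger than the maximum in \eqref{Lest}. We show that
$\|y\|\le5M$ and $\|z\|\le7\gamma M$.

If $\kappa=0$, the second equation at $r=1$ determines $\beta$, and
$|\beta|\le2\gamma M$. The problem then reduces to $Ay_r=\beta+F-G-\gamma y$,
$y(1)=y_-$, and $z=\beta-\sigma y-G$. It is uniquely solvable, and (A1) gives both
bounds.

Now let $\kappa>0$, and let $(y,z,\beta)$ be a solution.

{\it Step 1. If $z>M$ somewhere, then $\beta\le2\gamma M$.}
At $r_1:=\inf\{r\,;\,z(r)>M\}$ we have $z=M$ and $z_r\ge0$. Since $z\le M$ on
$[1,r_1]$, (A1) gives $y(r_1)\le2M$. The second equation at $r_1$ yields
\[
\beta\le M+2\sigma M+M=2\gamma M .
\]

{\it Step 2. $\|y\|\le5M$.}
Suppose that $y$ reaches $5M$, for the first time at $r_2$. Then $y_r(r_2)\ge0$,
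so $z(r_2)\ge4M$ by the first equation. As $z\to0$, the point
$r_3:=\inf\{r\ge r_2\,;\,z(r)<4M\}$ exists, and there $z=4M$ and $z_r\le0$. Since
$z\ge4M$ on $[r_2,r_3]$, (A1) gives $y(r_3)\ge3M$. The second equation at $r_3$
yields
\[
\beta\ge4M+3\sigma M-M=3\gamma M,
\]
contrary to Step 1. Hence $y<5M$. Changing the signs of the solution and of the
data gives $y>-5M$.

{\it Step 3. $\|z\|\le7\gamma M$.}
If $z>M$ somewhere, then $z$ attains its maximum in $(1,\infty)$. At that point,
Steps 1 and 2 give
\[
z=\beta-\sigma y-G\le2\gamma M+5\sigma M+M\le7\gamma M .
\]
The lower bound follows by changing signs. This proves \eqref{Lest}. Uniqueness
follows by linearity, since $y$ and $z$ determine $\beta$.

{\it Step 4. Existence.}
For each $\beta$, solve the two linear equations with the initial values
$(y_-,z_-)$. Put $m(r):=\max_{[1,r]}|z|$. Then $|y|\le m+M$ by (A1), so that
$|z_r|\le(\gamma m+\gamma M+|\beta|)/b$. Since $n\ge3$, the function $1/b$ is
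integrable. Gronwall's inequality shows that $m$ is bounded. Hence $z_r$ is
integrable and $z(\infty)$ exists. This limit is an affine function of $\beta$.
Its slope is $\hat z(\infty)$, where $(\hat y,\hat z)$ corresponds to zero data and
$\beta=1$. If the slope were zero, \eqref{Lest} would give $\hat y=\hat z=0$,
which contradicts the second equation. Thus $z(\infty)=0$ for some $\beta$.
\end{proof}

\section{Solvability}\label{S4}

In this section $\kappa\ge0$ is arbitrary.

\begin{lem}\label{exist}
The problem \eqref{P} has exactly one solution $(\eta,\chi,\beta)$ with
$\|\eta\|\le1/2$. It satisfies $\eta,\chi\in C^2$ and
$\|\eta\|+\|\chi\|\le C\delta$.
\end{lem}

\begin{proof}
Let $X:=\{\zeta\in\cB^0\,;\,\|\zeta\|\le1/2\}$. For $\zeta\in X$, let
$(\eta,\chi,\beta)$ solve \eqref{L} with
\[
A=a(1+\zeta),\qquad F=f[\zeta],\qquad G=g[\zeta],\qquad
(y_-,z_-)=(\eta_-,\chi_-),
\]
and put $T\zeta:=\eta$. By \eqref{Lest}, \eqref{N1}, and the first equation,
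\[
\|\eta\|+\|\chi\|+\|a\eta_r\|\le C\delta .
\]
So $T$ maps $X$ into itself. For $\zeta_1,\zeta_2\in X$, the difference of the
corresponding solutions solves \eqref{L} with $y_-=z_-=0$, $A=a(1+\zeta_1)$, and
\[
F=f[\zeta_1]-f[\zeta_2]-(\zeta_1-\zeta_2)a(\eta_2)_r,\qquad
G=g[\zeta_1]-g[\zeta_2].
\]
By \eqref{Lest} and \eqref{N2}, we get
$\|T\zeta_1-T\zeta_2\|\le C\delta\|\zeta_1-\zeta_2\|$. Hence $T$ is a
contraction, and its fixed point gives the unique solution. Since $\eta\in C^1$,
the equations \eqref{P} give successively $\chi\in C^1$, $\eta\in C^2$, and
$\chi\in C^2$.
\end{proof}

The following lemma is needed only to extend the uniqueness to solutions which are
not assumed to be small.

\begin{lem}\label{apriori}
Every solution of \eqref{NS}--\eqref{BC} satisfies $\|\eta\|\le1/2$.
\end{lem}

\begin{proof}
It suffices to show that $\|v\|<\infty$ and
\begin{equation}\label{V}
\|v\|\le C+C\ve^2\|v\| .
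\end{equation}
Indeed, we then have $\|v\|\le C$ and thus $\|f[\eta]\|+\|g[\eta]\|\le C\ve$.
Lemma \ref{MP} with $A=a(1+\eta)>0$ gives $\|\eta\|\le C\delta\le1/2$.

If $\kappa=0$, then \eqref{ene} and $H\ge0$ give $p_+v\le e_*$, so $v$ is bounded.
Evaluating \eqref{ene} at $r=1$ gives $e_*\le C+C\ve^2\|v\|$, and \eqref{V} follows.

If $\kappa>0$, then $v$ is bounded by \eqref{BC}. Wherever $p_+v\ge R\theta$, the
equation \eqref{mom} gives $(\log v)_r\le(\ve/\mu)r^{1-n}$. Integrating from the
last point of $[1,r]$ at which $v$ does not exceed
$\max\{v_-,(R/p_+)\max_{[1,r]}\theta\}$, we obtain
\begin{equation}\label{vtheta}
v(r)\le C\Big(1+\max_{[1,r]}\theta\Big).
\end{equation}
This proves \eqref{V} if $\theta\le\theta_*:=\max\{\theta_-,\theta_+\}$
everywhere. Otherwise, at the point $\inf\{r\,;\,\theta(r)>\theta_*\}$ we have
$\theta=\theta_*$, $\theta_r\ge0$, and $v\le C$ by \eqref{vtheta}. There
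\eqref{ene} gives $e_*\le C+C\ve^2\|v\|$. Moreover, $\theta$ attains its maximum
in $(1,\infty)$, where \eqref{ene} and $H\ge0$ give $c_V\|\theta\|\le e_*$. Now
\eqref{V} follows from \eqref{vtheta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The solution in Lemma \ref{exist} defines $v>0$, $\theta>0$, and
$u=\ve r^{1-n}v$, which satisfy \eqref{NS}, \eqref{bound}, and the conditions at
$r=1$. We have $u\to0$ and $\chi\to0$. By \eqref{N1} and (A2), also $\eta\to0$.
Thus \eqref{BC} holds. Uniqueness follows from Lemmas \ref{exist} and
\ref{apriori}.
\end{proof}

\section{Limiting Problem}\label{S5}

Let $(\eta^0,\chi^0,\beta^0)$ be the solution in Lemma \ref{exist} for $\kappa=0$,
and write $f^0:=f[\eta^0]$, $g^0:=g[\eta^0]$. Then \eqref{P} becomes
\begin{equation}\label{P0}
a(1+\eta^0)\eta^0_r=\beta^0-\gamma\eta^0+f^0-g^0,\qquad
\chi^0=\beta^0-\sigma\eta^0-g^0 .
\end{equation}

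\begin{proof}[Proof of Proposition \ref{pro2}]
By \eqref{N1} and (A2), $\eta^0$ tends to $\ell:=\beta^0/\gamma$. Then $\chi^0$
tends to $\beta^0-\sigma\ell=\ell$ as well, and $|\ell|\le C\delta$. Hence
$v^0\to v_+(1+\ell)$ and $\theta^0\to\theta_+(1+\ell)$, so the pressure tends to
$p_+$. The other assertions follow from Lemmas \ref{exist} and \ref{apriori} as
in the preceding proof.
\end{proof}

\begin{lem}\label{decay}
We have $|\eta^0_r|+|\chi^0_r|\le C\delta\ve^{-1}r^{-n-1}$.
\end{lem}

\begin{proof}
Put $w:=r^{n+1}(1+\eta^0)\eta^0_r$. The left-hand side of the first equation in
\eqref{P0} equals $ar^{-n-1}w$, and $ar^{-n-1}$ is a constant multiple of
$r^{-2n}$. Differentiating that equation and multiplying by $r^{n+1}$, we get
\[
aw_r+\gamma w=\Big(\frac{2na}{r}+\frac{\gamma\eta^0}{1+\eta^0}\Big)w
+r^{n+1}(f^0-g^0)_r .
\]
By \eqref{N3}, the right-hand side is at most $C\delta|w|+C\ve$ in absolute value.
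So (A1) gives
\[
\max_{[1,r]}|w|\le|w(1)|+C\delta\max_{[1,r]}|w|+C\ve .
\]
The first equation in \eqref{P} at $r=1$ shows that $|w(1)|\le C\delta/\ve$.
Hence $\|w\|\le C\delta/\ve$. The bound for $\chi^0_r=-\sigma\eta^0_r-g^0_r$
follows from \eqref{N3}.
\end{proof}

\section{Far-field Layer}\label{S6}

From now on $\kappa>0$. Since $\theta^0_\infty-\theta_+=\theta_+\ell$, we can write
\[
v^\far=v_+\phi,\qquad\theta^\far=\theta_+\phi,\qquad\text{where }\ \phi:=-\ell E .
\]

\begin{lem}\label{layer}
We have $\phi(1)=0$, $\phi(\infty)=-\ell$, and
\[
b\phi_r=\gamma\phi-\beta^\far,\qquad
\|r^{2-n}\phi\|+\|r^{1-n}\phi_r\|\le C\delta\frac\kappa\ve,
\]
where $\beta^\far:=\gamma\ell/(e^\Lambda-1)$.
\end{lem}

\begin{proof}
Put $t:=r^{2-n}\in(0,1]$. From \eqref{E} we get $E(1)=0$, $E(\infty)=1$, and
\[
E_r=\frac{(n-2)\Lambda r^{1-n}e^{-\Lambda t}}{1-e^{-\Lambda}},\qquad
bE_r=\gamma E+\frac{\gamma}{e^\Lambda-1}.
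\]
Furthermore, $r^{2-2n}\le t^2$ and $1-e^{-\Lambda}\ge1-e^{-\Lambda t}$, so that
\[
0\le tE\le te^{-\Lambda t}\le\frac1\Lambda,\qquad
0\le r^{1-n}E_r\le\frac{(n-2)\Lambda t^2}{e^{\Lambda t}-1}\le\frac{2(n-2)}{\Lambda}.
\]
It remains to recall that $|\ell|\le C\delta$ and $1/\Lambda\le C\kappa/\ve$.
\end{proof}

\section{Vanishing Heat Conductivity Limit}\label{S7}

\begin{proof}[Proof of Theorem \ref{thm3}]
Consider the bounded functions
\[
y:=\eta-\eta^0-\phi,\qquad z:=\chi-\chi^0-\phi .
\]
They satisfy $y(1)=z(1)=0$ and $z(\infty)=0$. Subtracting the equations \eqref{P}
for $\kappa=0$ from those for $\kappa>0$ and using Lemma \ref{layer}, we see that
$(y,z,\beta-\beta^0-\beta^\far)$ solves \eqref{L} with $A=a(1+\eta)$ and
\begin{align*}
F&=f[\eta]-f[\eta^0]-(\eta-\eta^0)a\eta^0_r-A\phi_r,\\
G&=g[\eta]-g[\eta^0]-b\chi^0_r .
\end{align*}
Lemmas \ref{decay} and \ref{layer} give
\begin{gather*}
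|a\eta^0_r|\le C\delta r^{-2n},\qquad
\|b\chi^0_r\|\le C\delta\frac{\kappa}{\ve^2},\qquad
\|A\phi_r\|\le C\delta\kappa,\\
\|r^{2-n}(\eta-\eta^0)\|\le\|y\|+C\delta\frac\kappa\ve .
\end{gather*}
Together with \eqref{Lest}, \eqref{N2}, and $\ve\le\delta\le1$, these imply
\[
\|y\|+\|z\|\le C(\|F\|+\|G\|)\le C\delta\|y\|+C\delta\frac{\kappa}{\ve^2}.
\]
For small $\delta_0$, we conclude that $\|y\|+\|z\|\le C\delta\kappa/\ve^2$. This
is \eqref{main}, because
\[
v-v^0-v^\far=v_+y,\qquad \theta-\theta^0-\theta^\far=\theta_+z,\qquad
r^{n-1}(u-u^0-u^\far)=\ve v_+y .
\]
Finally, $\kappa/\ve^2=\kappa^{1/3}(\kappa/\ve^3)^{2/3}\le\kappa^{1/3}$ when
$\kappa\le\ve^3$.
\end{proof}

\begin{rem}\rm
Theorem 3.3 of \cite{MS} also estimates the integration constant, which there is
$\alpha=\ve c_V\theta_+\beta$. Since $z(1)=z(\infty)=0$, the derivative $z_r$
vanishes at some point. The second equation in \eqref{L} at that point gives
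\[
|\beta-\beta^0-\beta^\far|\le\|z\|+\sigma\|y\|+\|G\|\le C\delta\frac{\kappa}{\ve^2},
\]
so that estimate follows as well.
\end{rem}

\begin{thebibliography}{9}

\bibitem{G}
D.~Gilbarg,
The existence and limit behavior of the one-dimensional shock layer,
{\it Amer. J. Math.} {\bf 73} (1951), 256--274.

\bibitem{H}
I.~Hashimoto,
Inviscid limit problem for radially symmetric stationary states of viscous and
heat-conductive ideal gas, arXiv:2610.29074.

\bibitem{HM1}
I.~Hashimoto and A.~Matsumura,
Existence of radially symmetric stationary solutions for the compressible
Navier--Stokes equation, {\it Methods Appl. Anal.} {\bf 28} (2021).

\bibitem{HM2}
I.~Hashimoto and A.~Matsumura,
Inviscid limit problem of radially symmetric stationary solutions for
compressible Navier--Stokes equation, arXiv:2308.16193.

\bibitem{HM3}
I.~Hashimoto and A.~Matsumura,
Existence of radially symmetric stationary solutions for viscous and
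heat-conductive ideal gas, arXiv:2507.04234.

\bibitem{K}
E.~Kamke,
Zur Theorie der Systeme gew\"ohnlicher Differentialgleichungen. II,
{\it Acta Math.} {\bf 58} (1932), 57--85.

\bibitem{MS}
A.~Matsumura and M.~Suzuki,
Far-field layers of steady state for viscous and heat-conductive gas,
arXiv:2611.01026.

\bibitem{Mu}
M.~M\"uller,
\"Uber das Fundamentaltheorem in der Theorie der gew\"ohnlichen
Differentialgleichungen, {\it Math. Z.} {\bf 26} (1927), 619--645.

\end{thebibliography}

\end{document}
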